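\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Mel}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{One-to-one stochastic integral mappings of infinitely divisible distributions and outer functions}
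\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a square-integrable real function $f$ on $[0,T]$, let $\Phi_f$ send the law at time $1$ of a L\'evy process $\{X_t\}$ on $\R^d$ to the law of $\int_0^Tf(t)\,\dd X_t$. The functions $f$ for which $\Phi_f$ is one-to-one are characterized through the inner factors of two Mellin transforms in the strip $0<\Re z<2$. No moment of the process is assumed. If both transforms are outer, then $\Phi_f$ is one-to-one. The converse is proved when $(1+f^2)|\log|f||^{\varepsilon}$ is integrable over $\{f\ne0\}$ for some $\varepsilon>0$. This condition is shown to be sharp: the converse fails for every weight growing more slowly than all powers of the logarithm. The counterexample comes from an absolutely convergent power series that is not outer and yet is cyclic for the shift on $c_0$.
\end{abstract}

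\section{Introduction}\label{sec1}

We write $I(\R^d)$ for the set of infinitely divisible distributions on $\R^d$, $(\Sigma,\nu,\gamma)$ for the L\'evy--Khintchine triplet of $\mu\in I(\R^d)$, and $\{X_t^{(\mu)}\}$ for a L\'evy process with law $\mu$ at time $1$. By a \emph{kernel} we mean a real square-integrable function $f$ on a bounded interval $[0,T]$ that does not vanish almost everywhere. Each kernel defines a mapping
\[
\Phi_f(\mu)=\mathcal{L}\biggl(\int_0^Tf(t)\,\dd X_t^{(\mu)}\biggr),\qquad\mu\in I(\R^d),
\]
where $\mathcal L$ stands for the law. The triplet of $\Phi_f(\mu)$ is given by
\begin{equation}\label{triplet}
\widetilde\Sigma=\Sigma\int_0^Tf^2\,\dd t,\qquad
\widetilde\nu(E)=\int_0^T\dd t\int_{\R^d}1_E(f(t)x)\,\nu(\dd x),\qquad
\widetilde\gamma=\gamma\int_0^Tf\,\dd t+c_f(\nu)
\end{equation}
for Borel sets $E\subset\R^d\setminus\{0\}$, where $c_f(\nu)$ depends only on $f$ and $\nu$; see \cite[Section~3.3]{MPS12}.

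Maejima, P\'erez-Abreu and Sato \cite[Theorems 3.8 and 3.14]{MPS12} proved that $\Phi_f$ is one-to-one for the kernels $\cos(\pi t/2)$ and $(-\log t)^{1/2}$ on $[0,1]$. The first mapping has the class $A(\R^d)$ as its range, and the second carries that class onto the generalized type $G$ distributions. Parametric families of such mappings are treated in \cite{Sato10,MPS13}, and recent results on their ranges are in \cite{Zhao}. For positive $f$, the map $\nu\mapsto\widetilde\nu$ is an Upsilon transformation. Barndorff-Nielsen, Rosi\'nski and Thorbj\o rnsen \cite{BNRT} studied the one-to-one property of these transformations as a cancellation property of the dilation measure. Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite[Section~2]{JMRS} recorded that its general characterization was unknown, and gave a criterion for the case in which one of the two L\'evy measures is stable.

The relevant functions are the Mellin transforms
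\[
M_j(z)=\int_{\{f\ne0\}}|f(t)|^z(\sgn f(t))^j\,\dd t,\qquad j=0,1.
\]
They are analytic in $\Pi=\{z:0<\Re z<2\}$, and bounded and continuous on its closure. Riedel \cite{Riedel} (see the survey \cite{PR}) gave a criterion in terms of their zeros, for continuous kernels and processes having an absolute moment of a prescribed positive order. We recall that result from memory and do not use it. On the whole of $I(\R^d)$ the zeros do not decide the question (Example~\ref{exzero}).

In this paper we treat all kernels, with no restriction on the process. A bounded analytic function $F$ in $\Pi$ is \emph{outer} if $F(1)\neq0$ and
\begin{equation}\label{outer}
\log|F(1)|=\int_{-\infty}^{\infty}\frac{\log|F(\ii y)|+\log|F(2+\ii y)|}{4\cosh(\pi y/2)}\,\dd y .
\end{equation}
We show that $\Phi_f$ is one-to-one whenever $M_0$ and $M_1$ are outer, and that the converse holds if
\begin{equation}\label{logmom}
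\int_{\{f\neq0\}}(1+f(t)^2)\,\bigl|\log|f(t)|\bigr|^{\varepsilon}\,\dd t<\infty\qquad\text{for some }\varepsilon>0.
\end{equation}

Section~\ref{sec2} studies a convolution equation on $(0,\infty)$. Splitting a solution into two halves is the classical device of Wiener--Hopf and Carleman. The analogous equation in a weighted $L^\infty$ space is the subject of the Tauberian theorem of Nyman and Korenblum (see \cite{DH,Hed}). In that setting a zero on the boundary of the strip destroys uniqueness, whereas in ours it need not. Our non-zero solutions are obtained in the way Dyakonov and Khavinson \cite{DK} obtain smooth functions in model spaces.

Section~\ref{sec3} contains the criterion for $\Phi_f$, including a necessary and sufficient condition valid without \eqref{logmom}. It settles the cancellation problem for every Upsilon transformation defined on all L\'evy measures. Among transformations with a smaller domain, we treat only those whose dilation measure has a power singularity at the origin.

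Section~\ref{sec4} shows that \eqref{logmom} is sharp. In particular, the equivalence of ``one-to-one'' and ``outer'' is false for general kernels. Singular inner functions that are cyclic in the Bloch space or in $\ell^p$, $p>2$, are known from \cite{AFS,DS}; see also \cite{LM}. We need a cyclic function with a singular inner factor whose own Taylor coefficients are summable, and we construct it by a different method. Section~\ref{sec5} gives examples.

\section{Cancellation property on $(0,\infty)$}\label{sec2}

\subsection{Definition and preliminaries}

Let $\K_a$ be the space of complex Radon measures $\sigma$ on $(0,\infty)$ with $\int u^a|\sigma|(\dd u)<\infty$. Then $\K_0+\K_2$ consists of those with $\int(1\wedge u^2)|\sigma|(\dd u)<\infty$. Put
\[
(\kappa\circledast\sigma)(E)=\int_0^\infty\sigma(u^{-1}E)\,\kappa(\dd u),\qquad
\Mel\sigma(z)=\int_0^\infty u^z\,\sigma(\dd u).
\]
Each $\K_a$ is an algebra under $\circledast$, and $\Mel$ turns $\circledast$ into multiplication on the line $\Re z=a$.

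\begin{defn}
A measure $\kappa\in\K_0\cap\K_2$ has the \emph{cancellation property} if $\sigma=0$ is the only solution of $\kappa\circledast\sigma=0$ in $\K_0+\K_2$.
\end{defn}

The function $\Xi(z)=\tan(\pi(z-1)/4)$ maps $\Pi$ conformally onto the unit disc $\D$ and sends the ends of the strip to $\pm\ii$. We use it to transfer the notions of Hardy space theory; \eqref{outer} then becomes the usual definition. We identify a function in $H^\infty=H^\infty(\Pi)$ with its boundary values. The following facts are in \cite[Chapter~II]{Garnett}.

Every non-zero $F\in H^\infty$ has $\log|F|$ integrable on the circle, and $F=JO$ with $J$ inner and $O\in H^\infty$ outer. The function $J$ is a Blaschke product times a singular inner function, and it tends radially to $0$ almost everywhere with respect to its singular measure. Divisors in $H^\infty$ of an outer function are outer. A bounded function $\e^h$ with $h\in H^1$ is outer. If $G\in H^\infty$, $O$ is outer and $G/O$ has bounded boundary values, then $G/O\in H^\infty$ (Smirnov's theorem).

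A non-empty closed subset $E$ of the unit circle is a \emph{Carleson set} if $\log\dist(\cdot,E)$ is integrable on the circle. By a theorem of Taylor and Williams \cite[Theorem~3.3]{TW}, for such $E$ there is an outer function, of class $C^\infty$ on $\overline\D$, that vanishes on $E$ together with all its derivatives.

\subsection{Reduction to the inner factor}

Let $\mathcal F$ be the set of functions on $\partial\Pi$ whose restriction to each of the two lines is the Fourier transform of a finite complex measure. Thus $S\in\mathcal F$ corresponds to a unique pair $(\sigma_0,\sigma_2)\in\K_0\times\K_2$ such that $S=\Mel\sigma_a$ on $\Re z=a$.

\begin{lem}\label{glue}
We have $\sigma_0=\sigma_2$ if and only if $S\in H^\infty$.
\end{lem}

\begin{proof}
If $\sigma_0=\sigma_2$, then $\Mel\sigma_0$ is the required extension of $S$. Conversely, let $S\in H^\infty$. For $\delta>0$, let $\eta_\delta$ be the log-normal law with $\Mel\eta_\delta(z)=\e^{\delta z^2}$. By Fourier inversion, $\eta_\delta\circledast\sigma_a$ has the density
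\[
\frac1{2\pi\ii}\int_{\Re z=a}\e^{\delta z^2}S(z)u^{-z-1}\,\dd z .
\]
By Cauchy's theorem and dominated convergence, this is the same for $a=0$ and $a=2$. As $\delta\downarrow0$, $\eta_\delta\circledast\sigma_a$ converges vaguely to $\sigma_a$.
\end{proof}

\begin{theo}\label{exact}
Let $0\ne\kappa\in\K_0\cap\K_2$, and let $J$ be the inner factor of $\Mel\kappa$. Then $\kappa$ has the cancellation property if and only if
\begin{equation}\label{cond}
S\in\mathcal F\ \text{ and }\ JS\in H^\infty\quad\text{imply}\quad S\in H^\infty .
\end{equation}
In particular, it has this property if $\Mel\kappa$ is outer.
\end{theo}

\begin{proof}
The elements of $\K_0+\K_2$ are the differences $\sigma=\sigma_0-\sigma_2$. By Lemma~\ref{glue}, $\sigma=0$ means $S\in H^\infty$. By the same lemma for the pair $(\kappa\circledast\sigma_0,\kappa\circledast\sigma_2)$, the equation $\kappa\circledast\sigma=0$ means $(\Mel\kappa)S\in H^\infty$. Since $JS$ is bounded on $\partial\Pi$, Smirnov's theorem shows that this is equivalent to $JS\in H^\infty$.
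\end{proof}

\subsection{Construction of non-zero solutions}

\begin{theo}\label{conv}
Let $0\ne\kappa\in\K_0\cap\K_2$ satisfy $\int(1+u^2)|\log u|^\varepsilon|\kappa|(\dd u)<\infty$ for some $\varepsilon>0$. If $\Mel\kappa$ is not outer, then $\kappa\circledast\sigma=0$ for some $\sigma\neq0$ with
\begin{equation}\label{allmom}
\int_0^\infty(1\wedge u^2)(1+|\log u|)^n\,|\sigma|(\dd u)<\infty\qquad\text{for all }n .
\end{equation}
\end{theo}

\begin{proof}
We may take $\varepsilon\le1$. Let $F=(\Mel\kappa)\circ\Xi^{-1}$. We first find a non-constant inner divisor $J_1$ of $F$ and a bounded outer function $g$ such that $g/J_1$ is $C^\infty$ on the circle. If $F$ has a zero in $\D$, take the corresponding Blaschke factor and $g=1$.

Otherwise the singular measure of $F$ is non-zero. It is carried by $\{\pm\ii\}$ and the sets
\[
E_n=\Xi\bigl(\{z\in\partial\Pi:\Mel\kappa(z)=0,\ |\Im z|\le n\}\bigr),\qquad n\ge1 .
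\]
Since $|u^{\ii y}-u^{\ii y'}|\le2|y-y'|^\varepsilon|\log u|^\varepsilon$, the function $\Mel\kappa$ is H\"older continuous on both lines. So if $E_n\neq\emptyset$, then $|F|\le C_n\dist(\cdot,E_n)^\varepsilon$ on the circle, and $E_n$ is a Carleson set because $\log|F|$ is integrable. Hence the singular measure charges some Carleson set $E$. Let $J_1$ be the singular inner function of its restriction to $E$, and let $g$ be the Taylor--Williams function of $E$. The $k$th derivative of $1/J_1$ along the circle is $O(\dist(\cdot,E)^{-2k})$, while every derivative of $g$ vanishes on $E$ to infinite order. Thus $g/J_1$ is $C^\infty$.

Now put $S(z)=\e^{z^2}(g/J_1)(\Xi(z))$ on $\partial\Pi$. All derivatives of $\Xi$ are bounded on $\partial\Pi$, so $S$ is a Schwartz function on each line. Hence $S\in\mathcal F$, and $\sigma=\sigma_0-\sigma_2$ satisfies \eqref{allmom}. Clearly $(\Mel\kappa)S\in H^\infty$, so $\kappa\circledast\sigma=0$. Since $\Xi^{-1}\in H^2(\D)$, the function $\e^{z^2}g(\Xi(z))$ is outer, and therefore is not divisible by $J_1\circ\Xi$. Thus $S\notin H^\infty$ and $\sigma\ne0$.
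\end{proof}

\section{One-to-one property of $\Phi_f$}\label{sec3}

\subsection{Even and odd parts}

For a kernel $f$, define $\kappa_0,\kappa_1\in\K_0\cap\K_2$ by
\[
\kappa_j(E)=\int_{\{f\ne0\}}1_E(|f(t)|)(\sgn f(t))^j\,\dd t ,
\]
so that $M_j=\Mel\kappa_j$.

\begin{prop}\label{red}
For each $d\geq1$, $\Phi_f$ is one-to-one on $I(\R^d)$ if and only if $\kappa_0$ and $\kappa_1$ have the cancellation property.
\end{prop}

\begin{proof}
If $M_1(1)=\int f\,\dd t=0$, both statements fail: all point masses have the same image, and $\kappa_1\circledast(u^{-2}\dd u)=0$. So let $\int f\,\dd t\neq0$. By \eqref{triplet}, $\Phi_f$ is then one-to-one if and only if $\nu\mapsto\widetilde\nu$ is.

For a Borel subset $C$ of the unit sphere, put $\nu_C(E)=\nu(\{x:|x|\in E,\ x/|x|\in C\})$. Then \eqref{triplet} gives
\begin{equation}\label{evenodd}
\widetilde\nu_C+(-1)^j\widetilde\nu_{-C}=\kappa_j\circledast\bigl(\nu_C+(-1)^j\nu_{-C}\bigr),\qquad j=0,1 .
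\end{equation}
If both $\kappa_j$ have the cancellation property, then $\widetilde\nu$ determines every $\nu_C$, and hence $\nu$. Conversely, let $\kappa_j\circledast\sigma=0$ with $0\ne\sigma\in\K_0+\K_2$. We may take $\sigma$ real. Place $\sigma$ on a ray from the origin and $(-1)^j\sigma$ on the opposite ray. The positive and negative parts of the result are distinct L\'evy measures, and they have the same image by \eqref{evenodd}.
\end{proof}

\subsection{The criterion}

\begin{theo}\label{main}
Let $f$ be a kernel and $d\ge1$.
\begin{enumerate}
\item[(a)] If $M_0$ and $M_1$ are outer, then $\Phi_f$ is one-to-one on $I(\R^d)$.
\item[(b)] If \eqref{logmom} holds, then $\Phi_f$ is one-to-one on $I(\R^d)$ if and only if $M_0$ and $M_1$ are outer.
\item[(c)] In general, $\Phi_f$ is one-to-one on $I(\R^d)$ if and only if $M_1\not\equiv0$ and the inner factors of $M_0$ and $M_1$ satisfy \eqref{cond}.
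\end{enumerate}
\end{theo}

\begin{proof}
We always have $\kappa_0\ne0$. If $\kappa_1=0$, then $M_1$ is not outer and $\Phi_f$ is not one-to-one. Otherwise combine Proposition~\ref{red} with Theorems~\ref{exact} and~\ref{conv}.
\end{proof}

With more integrability, only the zeros in the open strip matter.

\begin{cor}\label{zeros}
Suppose that $\int_{\{f\ne0\}}(|f|^{-\varepsilon}+|f|^{2+\varepsilon})\,\dd t<\infty$ for some $\varepsilon>0$. Then $\Phi_f$ is one-to-one if and only if $M_0$ and $M_1$ have no zeros in $\Pi$.
\end{cor}

\begin{proof}
Condition \eqref{logmom} holds, so we must show that $M=M_j$ is outer if it has no zeros in $\Pi$. It is bounded and analytic in $-\varepsilon<\Re z<2+\varepsilon$. Its zeros on $\partial\Pi$ are therefore isolated, and its singular measure is atomic. An atom on $\partial\Pi$ would give a zero of infinite order. An atom at an end, say the upper one, would give $|M(1+\ii y)|\le C\exp(-c\e^{\pi y/2})$. Mapping the wider strip onto the right half-plane, we would obtain a bounded analytic function that is $O(\exp(-cx^{1+\varepsilon}))$ on the positive axis. By the Phragm\'en--Lindel\"of principle such a function vanishes identically. So there are no atoms.
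\end{proof}

\subsection{Upsilon transformations}

For a non-zero measure $\tau$ on $(0,\infty)$, let $\Upsilon_\tau(\nu)(E)=\int\nu(u^{-1}E)\,\tau(\dd u)$. The domain of $\Upsilon_\tau$ consists of the $\nu$ for which this is a L\'evy measure. These are the $\nu$ with $\nu(\{0\})=0$ and $\int\psi(|x|)\,\nu(\dd x)<\infty$, where $\psi(r)=\int(1\wedge r^2u^2)\,\tau(\dd u)$. The domain contains all L\'evy measures exactly when $\tau\in\K_0\cap\K_2$. In that case $\tau=\kappa_0=\kappa_1$ for a positive kernel, and Theorem~\ref{main} applies. The next result allows a power singularity at the origin, as in the transformations $\Upsilon_{\alpha,\beta}$, $0\le\alpha<2$, considered in \cite{MPS12}.

\begin{theo}\label{ups}
Let $0\le\alpha<2$ and $c>0$. Suppose that $\tau_1(\dd u)=\tau(\dd u)-cu^{-\alpha-1}1_{(0,1)}(u)\,\dd u$ satisfies
\[
\int_0^\infty(u^\alpha+u^2)(1+|\log u|^\varepsilon)\,|\tau_1|(\dd u)<\infty\qquad\text{for some }\varepsilon>0 .
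\]
Then $\Upsilon_\tau$ is one-to-one on its domain if and only if $(1-\e^{\alpha-z})\Mel\tau(z)$ is outer in $\alpha<\Re z<2$.
\end{theo}

\begin{proof}
Sending $\sigma$ to the image of $u^\alpha\sigma(\dd u)$ under $u\mapsto u^{1-\alpha/2}$ respects $\circledast$ and carries $\K_\alpha,\K_2$ onto $\K_0,\K_2$. Thus Theorems~\ref{exact} and~\ref{conv} hold for the narrower strip, with $\K_\alpha$ in place of $\K_0$.

We have $\psi(r)\asymp r^2$ as $r\downarrow0$. As $r\to\infty$, we have $\psi(r)\asymp r^\alpha$ if $\alpha>0$, and $\psi(r)\asymp\log r$ if $\alpha=0$. Put $\eta=\delta_1-\e^\alpha\delta_{1/\e}$ and
\[
\kappa=\eta\circledast\tau=cu^{-\alpha-1}1_{(1/\e,1)}(u)\,\dd u+\eta\circledast\tau_1 .
\]
Then $\kappa$ has the same integrability as $\tau_1$, and $\Mel\kappa$ is the function in the statement. As in Proposition~\ref{red}, we must decide whether $\tau\circledast\sigma=0$ has a non-zero solution with $\int\psi\,\dd|\sigma|<\infty$.

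Any such solution lies in $\K_\alpha+\K_2$ and satisfies $\kappa\circledast\sigma=0$, which is impossible if $\Mel\kappa$ is outer. If $\Mel\kappa$ is not outer, take $\sigma$ from Theorem~\ref{conv}. By \eqref{allmom}, $\eta\circledast\sigma$ is a solution with the required integrability. It is non-zero, because $\Mel\eta=1-\e^{\alpha-z}$ has positive real part and so is outer.
\end{proof}

\section{Can the logarithmic moment be weakened?}\label{sec4}

\subsection{Statement and notation}

\begin{theo}\label{sharp}
Let $\omega:[0,\infty)\to[1,\infty)$ be increasing, with $\log\omega(s)/\log s\to0$ as $s\to\infty$. There is a decreasing kernel $f$ with $0<f\le1$ and
\[
\int_0^T\omega(|\log f(t)|)\,\dd t<\infty
\]
such that $\Phi_f$ is one-to-one on $I(\R^d)$ for every $d$, although $M_0=M_1$ is not outer.
\end{theo}

Put $C_\varepsilon=\sup_s\omega(s)(1+s)^{-\varepsilon}$ and replace $\omega$ by the larger function $2\inf_{0<\varepsilon\le1/4}C_\varepsilon(1+s)^\varepsilon$. This still satisfies the hypothesis. It is concave and at least $2$, so that $\omega(s+t)\le\omega(s)\omega(t)$. Hence the power series $g(\zeta)=\sum_{n\ge0}g_n\zeta^n$ with $\|g\|_W=\sum|g_n|\omega(n)<\infty$ form a Banach algebra $W$.

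We identify $\T=\R/\Z$ with the unit circle by $\zeta=e(t)=\e^{2\pi\ii t}$. A function on $\T$ is called \emph{analytic} if it has no negative frequencies. We write $\|g\|$ for the supremum norm and $\|g\|_{\Lip}=\|g\|+\|\dd g/\dd t\|$. For a function on $\T$ or on a cyclic group $\Z_B$, with Fourier coefficients $\widehat g(n)$ relative to the uniform probability, put
\[
[g]_1=\sum_n|\widehat g(n)|,\qquad[g]_\infty=\sup_n|\widehat g(n)| .
\]
Then $[g]_\infty\le\|g\|_{L^2}\le\|g\|\le[g]_1$ and $[gh]_i\le[g]_1[h]_i$ for $i=1,\infty$. For analytic Lipschitz $g$ and $0<\theta\le1$,
\begin{equation}\label{interp}
[g]_1\le C\|g\|_{L^2}^{1/2}\|g\|_{\Lip}^{1/2},\qquad
\|g\|_W\le C(\theta)\,[g]_1^{1-\theta}\|g\|_{\Lip}^\theta .
\end{equation}
The first bound is Carlson's inequality. The second follows from H\"older's inequality, since $\omega(n)\le C(1+n)^{\theta/4}$ and $\sum|g_n|(1+n)^{1/4}\le C\|g\|_{\Lip}$.

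For $g\in W$ define
\[
\Delta(g)=\inf\{[Qg-1]_\infty:Q\text{ analytic},\ [Q]_1<\infty\},\qquad
s(g)=\int_\T\log|g|\,\dd t-\log|g_0| ,
\]
the latter when $g_0\ne0$. Both are upper semicontinuous on $W$; for $s$ this is Fatou's lemma. Also $s(gh)=s(g)+s(h)$, and $s(g)\geq0$ with equality exactly when $g$ is outer. Our aim is a function with $\Delta(g)=0$ and $s(g)>0$.

For $a>0$ let
\[
\Theta_a(\zeta)=(1-\zeta)^2\exp\Bigl(-a\,\frac{1+\zeta}{1-\zeta}\Bigr).
\]
This function is Lipschitz on $\T$, and $s(\Theta_a)=a$. Let $\mathcal N\subset W$ be the set of finite products $\e^{v}\prod_k\Theta_{a_k}(\overline{\zeta_k}\zeta)$ with $v\in W$, $a_k>0$ and $|\zeta_k|=1$. The main step is the following.

\begin{prop}\label{step}
For all $a,\delta>0$ there is $g\in\mathcal N$ with $\|g-\Theta_a\|_W<\delta$, $s(g)>a-\delta$ and $\Delta(g)<\delta$.
\end{prop}

In the proof, the atom of $\Theta_a$ is spread over a short arc, on which the function becomes exponentially small. There it is multiplied by many copies of a function on a finite group, one copy for each digit of $t$. Finally the mass is collected into atoms again. We prepare four lemmas.

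\subsection{A function on a finite group}

\begin{lem}\label{finite}
Let $k\ge2$ and $m=2^k$. There are an integer $B>m^2$ with $\log B=O(k^2)$ and functions $\varphi(x,y)$, $p(x,y)$ of $x\in\Z_B$, polynomial in $y$, such that $\varphi(x,0)=p(x,0)=1$, the leading coefficient of $\varphi(x,\cdot)$ is $m$, and
\[
[\varphi(\cdot,y)]_1\le4m,\qquad[p(\cdot,y)]_1\le B,\qquad[(p\varphi)(\cdot,y)]_\infty\le6\qquad\text{for }|y|\le1 .
\]
\end{lem}

\begin{proof}
Take a prime $B$ between $(m+1)^{2k+2}$ and twice this number, and choose $m$ elements of $\Z_B$ independently and uniformly. There are at most $(m+1)^{k+1}$ multisets of at most $k+1$ indices, and two of them give the same sum with probability $1/B$. So there is a set $D\subset\Z_B$ of $m$ elements such that distinct multisets of at most $k+1$ elements of $D$ have distinct sums. Let $D_j$ be the set of sums of $j$ elements of $D$, with repetition allowed and $D_0=\{0\}$. Put
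\[
q(x)=\frac2m\sum_{u\in D}e(-ux/B),\qquad p_j(x)=2^{-j}\sum_{n\in D_j}e(nx/B),
\]
\[
\varphi(x,y)=1+my(y-q(x)),\qquad p(x,y)=\sum_{j=0}^kp_j(x)y^j .
\]
Then $[\varphi]_1\le1+3m$. Since the $D_j$ are disjoint, $[p]_\infty\le1$ and $[p]_1\le B$.

Let $0\le j<k$. The Fourier coefficient of $qp_{j+1}$ at $n$ is $2^{-j}m^{-1}\#\{u\in D:n+u\in D_{j+1}\}$. If $n\in D_j$, the cardinality is $m$. If $n\notin D_j$, it is at most $1$. Indeed, suppose that $u\ne u'$ and that $n+u$, $n+u'$ are the sums of multisets $A$, $A'$ of size $j+1$. Then $A$ with $u'$ added equals $A'$ with $u$ added, so $u\in A$ and $n\in D_j$. Hence $[p_j-qp_{j+1}]_\infty\le2^{-j}/m$. From
\[
(y-q)p=-q+\sum_{j=0}^{k-1}(p_j-qp_{j+1})y^{j+1}+p_ky^{k+1}
\]
we get $[(y-q)p]_\infty\le5/m$, and therefore $[p\varphi]_\infty\le6$.
\end{proof}

We remove the zeros of $\varphi$ by Frostman's device of a covering map. Let $Z$ be the finite set of all zeros in $\D$ of the polynomials $\varphi(x,\cdot)$. Let $\Lambda:\D\to\D\setminus Z$ be a universal covering map with $\Lambda(0)=0$. Then
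\[
\varphi(x,\Lambda(y))=\e^{-\psi_x(y)},\qquad\psi_x\text{ analytic in }\D,\quad\psi_x(0)=0 .
\]

\begin{lem}\label{cover}
For each $\eta>0$ there are $r\in(0,1)$ and a set $Y\subset\T$ of measure at most $\eta$ such that
\[
\int_Y\Re\psi_x(re(\theta))\,\dd\theta\ge\log m-1\qquad\text{for all }x\in\Z_B .
\]
\end{lem}

\begin{proof}
A radial limit of a covering map cannot lie in the covered domain, and the radial limits of $\Lambda$ lie in $Z$ only on a null set. So $\Lambda$ is inner. Since $\Lambda(0)=0$, its boundary function preserves Lebesgue measure. By Jensen's formula, the almost everywhere limit of $\Re\psi_x(re(\theta))$ as $r\uparrow1$ has the finite integral
\[
-\int_\T\log|\varphi(x,e(\theta))|\,\dd\theta\le-\log m .
\]
By Egorov's theorem the convergence is uniform, for all $x$, outside a set $Y$ of arbitrarily small measure. If that measure is small enough and $r$ is then close to $1$, the integral of $\Re\psi_x(re(\theta))$ over $\T\setminus Y$ is at most $-\log m+1$. Its integral over $\T$ is $0$.
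\end{proof}

\subsection{Products over digits and formation of atoms}

Let $x_1(t),x_2(t),\dots$ be the digits of $t\in[0,1)$ in base $B$, and put $\lambda=3+\log B$. Estimates of the next kind are familiar from the study of integers with restricted digits; see, for example, \cite{Maynard}.

\begin{lem}\label{digits}
Let $\beta\in C_c^\infty(0,1)$, $R=B^N$, and let $g_1,\dots,g_N$ be functions on $\Z_B$. Put $\Gamma(t)=\beta(\{Rt\})\prod_{j=1}^Ng_j(x_j(t))$, where $\{\cdot\}$ is the fractional part. Then
\[
[\Gamma]_i\le C_\beta\,\lambda^N\prod_{j=1}^N[g_j]_i,\qquad i=1,\infty,
\]
where $C_\beta$ depends only on $\beta$.
\end{lem}

\begin{proof}
For real $\alpha$, put $\widetilde\beta(\alpha)=\int_0^1\beta(s)e(-\alpha s)\,\dd s$ and $\widetilde g(\alpha)=B^{-1}\sum_{x=0}^{B-1}g(x)e(-\alpha x)$. Then
\[
\widehat\Gamma(n)=\widetilde\beta(n/R)\prod_{j=1}^N\widetilde g_j(n/B^j).
\]
We have $\widetilde g(\alpha)=\sum_{l\in\Z_B}\widehat g(l)\widetilde1(\alpha-l/B)$. The bound $|\widetilde1(\alpha)|\le1\wedge(2B\dist(\alpha,\Z))^{-1}$ gives $\sum_l|\widetilde1(\alpha-l/B)|\le\lambda$. Therefore
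\[
|\widetilde g(\alpha)|\le\lambda[g]_\infty,\qquad\sum_{l\in\Z_B}|\widetilde g(\alpha+l/B)|\le\lambda[g]_1 .
\]
The first inequality proves the case $i=\infty$. The product $\prod_j|\widetilde g_j(n/B^j)|$ has period $R$ in $n$, and adding a multiple of $B^{N-1}$ to $n$ changes only its last factor. By the second inequality and induction on $N$, its sum over a period is at most $\lambda^N\prod_j[g_j]_1$. Since $\widetilde\beta$ decreases rapidly, the case $i=1$ follows.
\end{proof}

\begin{lem}\label{atoms}
Let $X$ exceed a sufficiently large absolute constant. If $v$ is analytic, $\|v\|_{\Lip}\le X$ and $\|\e^{-v}\|\le X$, then there is $g\in\mathcal N$ with
\[
\|g-\e^{-v}\|_{\Lip}\le X^{-1},\qquad s(g)=\int_\T(\Re v-70\log X)^+\,\dd t .
\]
\end{lem}

\begin{proof}
Put $U=\Re v$, $w=(U-70\log X)^+$, $n=\lceil X^{22}\rceil$, $\rho_1=1-X^{-10}$ and $\rho_2=1-X^{-32}$. For $0\le k<n$ let $a_k=\int_{k/n}^{(k+1)/n}w\,\dd t$ and $\zeta_k=e(k/n)$, and keep only the $k$ with $a_k>0$. Note that $\sum a_k=\int w\,\dd t\le X$. Define
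\[
h(\zeta)=\sum_ka_k\frac{\zeta_k+\zeta}{\zeta_k-\zeta},\qquad
b_k(\zeta)=\frac{1-\overline{\zeta_k}\zeta}{1-\rho_2\overline{\zeta_k}\zeta},\qquad
H(\zeta)=\e^{h(\rho_1\zeta)-h(\zeta)}\prod_kb_k(\zeta)^2 ,
\]
and $g=\e^{-v}H$. Then $g\in\mathcal N$ and $s(g)=\sum a_k$.

On $\T$, $\Re h(\rho_1\zeta)$ is the Poisson integral of $\sum a_k\delta_{\zeta_k}$ at radius $\rho_1$. The derivative of that Poisson kernel is $O(X^{20})$, so this function differs from the Poisson integral of $w$ by $O(X^{21}/n)$. The latter differs from $w$ by $O(X(1-\rho_1)^{1/2})$, since $w$ has Lipschitz constant at most $X$. Hence $\Re h(\rho_1\zeta)\le w+1$. We also have $\Re h=0$ on $\T$ away from the $\zeta_k$, and
\[
|b_k|\le1+X^{-32},\qquad|b_k|\le X^{32}|\zeta-\zeta_k|,\qquad|b_k'|\le CX^{32},\qquad|h'|\le C\sum_k\frac{a_k}{|\zeta-\zeta_k|^2}.
\]
It follows that $|H|+|H'|\le CX^{65}\e^{w}$. At points where $U\ge70\log X-1$, the function $g-\e^{-v}$ and its derivative are therefore bounded by $CX^{66}\e^{w-U}\le CX^{-4}$.

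Every other point is at distance at least $1/(2X)$ from all the $\zeta_k$. There $h(\rho_1\zeta)-h(\zeta)$ and its derivative are $O((1-\rho_1)X^4)$, while $\sum_k\log b_k$ and its derivative are $O(n(1-\rho_2)X^2)$. Thus $|H-1|+|H'|\le CX^{-6}$. As $\|\e^{-v}\|_{\Lip}\le2X^2$, we again obtain the bound $CX^{-4}$.
\end{proof}

\subsection{The approximation step}

\begin{proof}[Proof of Proposition~\ref{step}]
Fix a small $\varepsilon\in(0,1/2)$. Since $\lambda=O(k^2)$, we can choose $k$ in Lemma~\ref{finite} so that $\ell=\log m$ satisfies
\begin{equation}\label{choice}
\log(6\lambda)+2\le\varepsilon\ell .
\end{equation}
Take $r$ and $Y$ from Lemma~\ref{cover} with $\eta=(1540\log B)^{-1}$. Choose $\chi,\beta\in C_c^\infty(0,1)$ with values in $[0,1]$, such that $\chi=1$ on $[\varepsilon,1-\varepsilon]$ and $\beta=1$ on the support of $\chi$. Extend them by zero to $\R$. Define $b>0$ by $(1+\varepsilon)\ell b\int\beta=a$. All these objects are now fixed, and constants $C$ may depend on them. We let $N\to\infty$ and put
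\[
R=B^N,\qquad L=R^{10},\qquad X=R^{22},\qquad\rho=1-1/N .
\]

\emph{Step 1: spreading the atom.} For $0\le t<1$ let $w_N(t)=(1+\varepsilon)\ell N\beta(Nt/b)$, so that $\int w_N\,\dd t=a$. Put
\[
h_N(\zeta)=\int_\T\frac{e(t)+\zeta}{e(t)-\zeta}\,w_N(t)\,\dd t,\qquad G_N=(1-\rho\zeta)^2\e^{-h_N}.
\]
Then $\Re h_N=w_N$ on $\T$. Since $|\widehat{w_N}(n)|\le C_j(1+|n|/N)^{-j}$ for all $j$, we have $\|h_N\|_{C^j}\le C_jN^{j+1}$. Together with the integral formula this gives $|h_N'|\le C\min(N^2,|1-\zeta|^{-2})$ on $\T$. So $\|G_N\|_{\Lip}$ is bounded. Moreover $G_N\to\Theta_a$ pointwise on $\T$. By \eqref{interp},
\begin{equation}\label{GN}
\|G_N-\Theta_a\|_W\to0 .
\end{equation}

\emph{Step 2: the product over digits.} For $\xi\in[0,1)^3$ let $y(\xi)=r\chi(N\xi_1/b)\chi(\xi_2)e(\xi_3)$, which is a smooth function on $\T^3$. Put $y_t=y(t,Rt,Lt)$ and
\[
V(t)=\sum_{j=1}^N\psi_{x_j(t)}(y_t),\qquad
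F(t)=\e^{-V(t)}=\prod_{j=1}^N\varphi(x_j(t),\Lambda(y_t)),\qquad
P(t)=\prod_{j=1}^Np(x_j(t),\Lambda(y_t)).
\]
These functions are smooth, because $y_t=0$ near each point where one of the first $N$ digits changes. We claim that, for large $N$,
\begin{equation}\label{key}
[G_N(F-1)]_1\le\e^{-N},\qquad[\e^{-\varepsilon h_N}(PF-1)]_\infty\le\e^{-N}.
\end{equation}

If $\Gamma(\xi,t)$ is smooth on $\T^3\times\T$, then
\begin{equation}\label{param}
[\,t\mapsto\Gamma((t,Rt,Lt),t)\,]_i\le C\max_{|\alpha|\le4}\sup_\xi\,[\partial_\xi^\alpha\Gamma(\xi,\cdot)]_i,\qquad i=1,\infty .
\end{equation}
To see this, expand $\Gamma$ in a Fourier series in $\xi$. The coefficient of index $n\in\Z^3$ has norm at most $C(1+|n|)^{-4}$ times the maximum on the right, and multiplication by a character preserves $[\cdot]_i$. Apply \eqref{param} with $i=1$ to
\[
\Gamma(\xi,t)=G_N(e(\xi_1))\,\beta(\{Rt\})\Bigl(\prod_{j=1}^N\varphi(x_j(t),\Lambda(y(\xi)))-1\Bigr).
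\]
The left side of \eqref{param} is then $[G_N(F-1)]_1$. The function $\Gamma$ vanishes unless $N\xi_1/b$ lies in the support of $\chi$. There $G_N$ and its first four derivatives are at most $N^C\e^{-(1+\varepsilon)\ell N}$. A $\xi$-derivative of the product of order at most $4$ is a sum of $O(N^4)$ products. In each of them at most four factors are differentiated, and these have norm $O(N^4)$ as functions on $\Z_B$. Lemmas~\ref{finite} and~\ref{digits} now give
\[
[G_N(F-1)]_1\le N^C(4m\lambda)^N\e^{-(1+\varepsilon)\ell N}.
\]
The same argument with $i=\infty$, and with $\e^{-\varepsilon h_N}$ and $p\varphi$ in place of $G_N$ and $\varphi$, bounds the second quantity in \eqref{key} by $N^C(6\lambda)^N\e^{-\varepsilon\ell N}$. By \eqref{choice}, both bounds are at most $N^C\e^{-2N}$. This proves \eqref{key}.

\emph{Step 3: removing negative frequencies.} Define $V^*(t,\theta)$ and $P^*(t,\theta)$ like $V$ and $P$, with $y(t,Rt,\theta)$ in place of $y_t$. Their norms in $C^2(\T^2)$ are at most $N^CR^3$; for $P^*$ we use $|p|\le B$. The functions $V^*$ and $P^*-1$ contain only characters $e(n_1t+n_2\theta)$ with $n_2\ge1$. After the substitution $\theta=Lt$, such a character has negative frequency only if $|n_1|>L$. Let $V_+$ and $P_+$ be the parts of $V$ and $P$ with non-negative frequencies. By the Cauchy--Schwarz inequality and Parseval's identity,
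\begin{equation}\label{proj}
[V-V_+]_1+[P-P_+]_1\le N^CR^3\Bigl(\sum_{n\in\Z^2,\,|n|>L}|n|^{-4}\Bigr)^{1/2}\le R^{-6}
\end{equation}
for large $N$. Also $\|V_+\|_{\Lip}\le C\|V\|_{C^2}\le N^CL^2$. Put
\[
v=h_N-2\log(1-\rho\zeta)+V_+,\qquad\text{so that}\qquad\e^{-v}=G_NF\e^{V-V_+}.
\]
By \eqref{GN} and \eqref{key}, $[G_NF]_1\le C$. Hence $[\e^{-v}-G_NF]_1\le CR^{-6}$ and $\|\e^{-v}\|\le C$. As $\|v\|_{\Lip}\le X$, Lemma~\ref{atoms} applies. The function $g\in\mathcal N$ that it provides satisfies
\begin{equation}\label{gclose}
[g-G_NF]_1\le CR^{-6},\qquad\|g\|_{\Lip}\le CX .
\end{equation}

\emph{Step 4: the three properties.} By \eqref{key} and \eqref{gclose}, $[g-G_N]_1\le C\e^{-N}$ and $\|g-G_N\|_{\Lip}\le CB^{22N}$. Taking $\theta$ small in \eqref{interp} and using \eqref{GN}, we obtain $\|g-\Theta_a\|_W\to0$.

Next let $Q=\e^{-\varepsilon h_N}P_+/G_N$, which is smooth and analytic. For large $N$ we have $\|1/G_N\|\le N^2m^{2N}\le R$ and $\|P\|\le R$. So \eqref{proj} and \eqref{gclose} give $\|Qg-\e^{-\varepsilon h_N}PF\|\le CR^{-4}$. The function $\e^{-\varepsilon h_N}$ has modulus at most $1$ and mean $\e^{-\varepsilon a}$, whence $\|\e^{-\varepsilon h_N}-1\|_{L^2}^2\le2\varepsilon a$. With \eqref{key} this yields
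\[
\Delta(g)\le[Qg-1]_\infty\le(2\varepsilon a)^{1/2}+o(1).
\]

Finally, $s(g)=\int(\Re v-1540N\log B)^+\,\dd t$. Consider the intervals $[n/L,(n+1)/L)$ on which both $Nt/b$ and $\{Rt\}$ stay in $[\varepsilon,1-\varepsilon]$. Their total length is $((1-2\varepsilon)^2+o(1))b/N$. On each of them the first $N$ digits are constant, $y_t=re(Lt)$, and $\Re v\ge\Re V$ for large $N$. Integrate only over the points with $\{Lt\}\in Y$. By Lemma~\ref{cover} and the choice of $\eta$, each interval contributes at least $N(\ell-2)/L$. Since $\ell-2\ge(1-\varepsilon)\ell$ and $(1+\varepsilon)\ell b\ge a$, we get
\[
s(g)\ge\frac{(1-2\varepsilon)^2(1-\varepsilon)}{1+\varepsilon}\,a-o(1).
\]
It remains to take $\varepsilon$ small and then $N$ large.
\end{proof}

\subsection{Construction of the kernel}

\begin{theo}\label{cyclic}
Every neighbourhood of $(1+\zeta)^2$ in $W$ contains a function $g$ with $s(g)>0$ and $\Delta(g)=0$.
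\end{theo}

\begin{proof}
For functions $H_1,\dots,H_n$ with $[H_k]_1<\infty$, telescoping gives
\begin{equation}\label{tele}
[H_1\cdots H_n-1]_\infty\le\sum_{k=1}^n[H_1\cdots H_{k-1}]_1\,[H_k-1]_\infty .
\end{equation}
Take an element of $\mathcal N$. Keep its invertible factor $\e^v$, and replace its other factors one after another, using rotations of Proposition~\ref{step}. Each $\delta$ may be chosen after the preceding factors and their multipliers $Q$. By \eqref{tele}, we obtain an arbitrarily close element of $\mathcal N$ for which $\Delta$ and the loss in $s$ are arbitrarily small.

Fix $a>0$, and let $\mathcal X$ be the closure in $W$ of $\{g\in\mathcal N:s(g)>a/2\}$. We have just shown that the open sets $\{\Delta<1/n\}$ are dense in $\mathcal X$. By Baire's theorem there are $g\in\mathcal X$ with $\Delta(g)=0$ arbitrarily close to $\Theta_a(-\zeta)$. Those close enough have $g_0\neq0$, and then $s(g)\ge a/2$ by upper semicontinuity. Finally, $\Theta_a(-\zeta)\to(1+\zeta)^2$ in $W$ as $a\downarrow0$, by \eqref{interp}.
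\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $g$ from Theorem~\ref{cyclic}. The series $G(\zeta)=g(\zeta)\overline{g(\overline\zeta)}/|g_0|^2$ has real coefficients and is close to $(1+\zeta)^4$. Separating its coefficients by sign, write $G=1+G^+-G^-$. We may assume that $\|G^-\|_W<1$. Then
\begin{equation}\label{K}
K=\frac{G}{1-G^-}=1+\frac{G^+}{1-G^-}\in W
\end{equation}
has non-negative coefficients $K_n$. We have $s(K)>0$, and $\Delta(K)=0$ by \eqref{tele}. Let $f$ take the values $1,\e^{-1},\e^{-2},\dots$ on consecutive intervals of lengths $K_0,K_1,K_2,\dots$, which fill $[0,T)$ with $T=K(1)$. Then
\[
\int_0^T\omega(|\log f|)\,\dd t=\|K\|_W<\infty,\qquad\kappa_0=\kappa_1=\sum_nK_n\delta_{\e^{-n}},\qquad M_0(z)=K(\e^{-z}).
\]

Let $\kappa_0\circledast\sigma=0$ with $\sigma\in\K_0+\K_2$. Take $c>0$ and a Borel set $E\subset[c,\e c)$. The numbers $c_n=\sigma(\e^nE)$, $n\ge0$, are absolutely summable, and $\sum_nK_nc_{n+j}=0$ for every $j\ge0$. Hence $\sum_n(QK)_nc_n=0$ for each analytic $Q$ with $[Q]_1<\infty$. Thus $|\sigma(E)|\le\Delta(K)\sum|c_n|=0$. By Proposition~\ref{red}, $\Phi_f$ is one-to-one.

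A zero $\zeta\in\D$ of $K$ would give $\Delta(K)\ge1-|\zeta|$. So the inner factor $J$ of $K$ is singular, and it is not constant. If $M_0$ were outer in $\Pi$, its divisor $J(\e^{-z})$ would be outer too. This function has modulus $1$ almost everywhere on $\Re z=0$ and is bounded away from zero on $\Re z=2$, so it would be bounded away from zero in $\Pi$. Then $J$ would be bounded away from zero in $\D$, and hence constant. Therefore $M_0$ is not outer.
\end{proof}

\section{Examples}\label{sec5}

The kernels below are positive, and we write $M=M_0=M_1$.

\begin{ex}
For $\cos(\pi t/2)$ and $(-\log t)^{1/2}$ on $[0,1]$, the transforms are
\[
\frac{\Gamma((1+z)/2)}{\pi^{1/2}\,\Gamma(1+z/2)}\qquad\text{and}\qquad\Gamma(1+z/2).
\]
They have no zeros in $\Pi$, so Corollary~\ref{zeros} gives the one-to-one assertions of Theorems~3.8 and~3.14 of \cite{MPS12}.
\end{ex}

\begin{ex}
The cosine can be replaced by any positive, decreasing, log-concave kernel. Normalize by $f(0+)=1$. The image of Lebesgue measure under $-\log f$ is $c\delta_0+k(s)\,\dd s$, with $c\ge0$ and $k$ decreasing. Hence
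\[
zM(z)=cz+\int_{(0,\infty)}(1-\e^{-zs})\,(-\dd k(s))
\]
has positive real part in $\Pi$. So $\log M$ has bounded imaginary part and belongs to $H^1$. Thus $M$ is outer and $\Phi_f$ is one-to-one.
\end{ex}

\begin{ex}
Let $c>0$, and let $f=2$ on $[0,1]$ and $f=1$ on $(1,1+c]$. Then $M(z)=2^z+c$, whose zeros lie on the line $\Re z=\log_2c$. So $\Phi_f$ is one-to-one if and only if $c\notin(1,4)$. For $c=1$ and $c=4$ it is one-to-one although $M$ has zeros on $\partial\Pi$.
\end{ex}

\begin{ex}\label{exzero}
Absence of zeros in $\Pi$ is not sufficient. Define $W$ with $\omega(s)=(1+s)^{1/8}$. Then \eqref{interp} holds with $\theta=1/2$, so $g=\Theta_a(-\zeta)$ is close to $(1+\zeta)^2$ in $W$ for small $a$. Form $K$ from this $g$ as in \eqref{K}, and let $f$ be the corresponding step function. It is bounded and decreasing, and satisfies \eqref{logmom} with $\varepsilon=1/8$. The transform $M(z)=K(\e^{-z})$ has no zeros in $\Re z>0$. It is not outer, by the last paragraph of the proof of Theorem~\ref{sharp}. By Theorem~\ref{main}(b), $\Phi_f$ is not one-to-one.
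\end{ex}

\end{document}
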